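\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title[Milnor's conjecture for Kähler surfaces]{Milnor's conjecture for Kähler surfaces with positive Ricci curvature}
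\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Kähler surface whose Ricci curvature is nonnegative, and positive at one point. We prove that $\pi_1(M)$ is finitely generated and virtually abelian. Thus Milnor's conjecture, which fails for Riemannian four-manifolds with positive Ricci curvature, holds for the Kähler ones. As an application of the method, we show that $\pi_1(M)$ is finite if the universal cover satisfies Yau's integral bound on the scalar curvature.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $M$ be a complete Riemannian manifold with nonnegative Ricci curvature. Milnor \cite{Mil} proved that the finitely generated subgroups of $\pi_1(M)$ have polynomial growth, and he conjectured that $\pi_1(M)$ itself is finitely generated.

The conjecture holds in dimension two by the work of Cohn-Vossen, and in dimension three by that of Schoen--Yau \cite{SY} and G.~Liu \cite{Liu}. It was disproved by Bruè, Naber and Semola in dimensions seven \cite{BNS1} and six \cite{BNS2}. Recently Wu and Yan \cite{WY} constructed a complete four-manifold with positive Ricci curvature whose fundamental group is $\Z[1/2]/\Z$. Our main result shows that nothing of this kind can happen on a Kähler manifold of the same dimension.

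\begin{thma}
Let $M$ be a complete Kähler manifold of complex dimension two. Assume that its Ricci curvature is nonnegative everywhere and positive definite at one point. Then $\pi_1(M)$ is finitely generated. More precisely, either it is finite, or it has a subgroup of finite index isomorphic to $\Z$ or $\Z^2$.
\end{thma}

We make no assumption on the volume growth, on the size of the curvature tensor, or on the existence of plurisubharmonic functions. In particular, the manifold of Wu and Yan has no complete Kähler metric with positive Ricci curvature, for any complex structure.

In real dimension four, finite generation was known under additional hypotheses on the geometry at infinity. Examples are Euclidean volume growth (Li \cite{Li}, Anderson \cite{And}), small linear diameter growth (Sormani \cite{Sor}), and Euclidean volume growth of the universal cover (Huang--Huang \cite{HH}). On the Kähler side, Datar, Pingali and Seshadri \cite{DPS} proved that positive \emph{bisectional} curvature implies finiteness of the fundamental group, through the finiteness of $\int\Ric^n$. A proof of Yau's uniformization conjecture under the same hypothesis is given in the preprint \cite{OAI}; see also \cite{Wu} for conditional results on surfaces. Positivity of the Ricci curvature is much weaker: Liu and Zhu \cite{LZ} found a complete Kähler threefold with positive Ricci curvature and infinite topological type.

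\medskip

Here is an outline of the proof, section by section. Suppose that $\Gamma=\pi_1(M)$ is infinite, and let $X$ be the universal cover. In Section \ref{sec:sections} we consider the Hilbert space $H$ of square integrable holomorphic sections of a fixed power of $K_X^{-1}$. Such sections were used by Mok \cite{Mok} and Chen--Zhu \cite{CZ} to compactify positively curved manifolds. Since $\Gamma$ is infinite, $H$ has infinite dimension, so it contains sections vanishing to high order at any given point. If this point were an isolated common zero of these sections, the $L^2$ estimates would produce a nonzero holomorphic function in $L^p(X)$, and there is none. This way of playing singular metrics against an infinite covering comes from the compact theory, see Kollár \cite{Kol} and Takayama \cite{Tak}.

Hence the sections in question vanish along a curve. In Section \ref{sec:proof} we show that these curves are the leaves of a $\Gamma$-invariant foliation, along which all the elements of $H$ satisfy one and the same linear differential equation. This is a transcendental counterpart of the principle that small Seshadri constants are explained by fibrations \cite{EKL,HK}. The Wronskians of the equation provide first integrals, hence a map from $X$ to a Riemann surface. The group $\Gamma$ acts properly on this surface because the matrix coefficients of $H$ vanish at infinity. By Yau's Liouville theorem the surface is $\CC$, and Theorem A follows.

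\medskip

In the last section we use this fibration to study the infinite case. Yau \cite[Problem 9]{Yau3} asked whether $\int_{B(p,r)}S=O(r^{d-2})$ on a complete $d$-dimensional manifold with $\Ric\ge0$, where $S$ is the scalar curvature. The answer is negative for general Riemannian manifolds \cite{HZ}. When the bound does hold, we obtain an analogue of Myers' theorem.

\begin{thmb}
Let $M$ be as in Theorem A. If the universal cover of $M$ satisfies $\int_{B(p,r)}S\,dV=O(r^2)$ as $r\to\infty$, then $\pi_1(M)$ is finite.
\end{thmb}

Two questions are left open. We do not decide whether the integral bound can be dropped from Theorem B, and we do not treat metrics whose Ricci curvature is degenerate at every point.

\section{Preliminaries}

We fix the setting, recall the analytic results that we need, and attach a Riemann surface to a foliation with a first integral.

\subsection{Notations and definitions}

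Throughout, $(X,\om)$ is a connected complete Kähler surface with Ricci form $\rho\ge0$, and the open set
\[U=\{x\in X;\ \rho(x)>0\}\]
is not empty. We write $dd^c=i\partial\db$. The line bundle $L=K_X^{-1}$ carries the metric induced by $\om$, whose curvature form is $\rho$. Integrals are taken with respect to the Riemannian volume.

We are also given an \emph{infinite} group $\Gamma$ acting on $X$ by holomorphic isometries. The action is assumed to be proper: for every compact set $K$, there are only finitely many $\gamma$ with $\gamma K\cap K\ne\emptyset$. In particular a ball has infinitely many disjoint translates, so $X$ has infinite volume.

If $s_1,\dots,s_q$ are holomorphic sections of $L^m$ and $\ep>0$, then
\begin{equation}\label{eq:psh}
m\rho+dd^c\log\Big(\ep+\sum|s_j|^2\Big)\ge0 .
\end{equation}
Indeed, locally $|s_j|^2=|f_j|^2e^{-m\psi}$ with $f_j$ holomorphic and $dd^c\psi=\rho\ge0$, and the function $\log(\ep e^{m\psi}+\sum|f_j|^2)$ is plurisubharmonic.

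\subsection{$L^2$ estimates and Liouville theorems}

\begin{prop}\label{prop:L2}
Let $m\ge0$, and let $g$ be a smooth, compactly supported, $\db$-closed $(0,1)$-form with values in $L^m$. Let $v_\ep$ be smooth functions decreasing, as $\ep\downarrow0$, to a function $v$ which is bounded on the support of $g$. Assume that $(m+1)\rho+dd^cv_\ep$ is nonnegative on $X$, and is at least $c\,\om$ on the support of $g$, with $c>0$ independent of $\ep$. Then there is a smooth section $u$ of $L^m$ such that
\[\db u=g,\qquad\int_X|u|^2e^{-v}<\infty .\]
\end{prop}

\begin{proof}
Write $L^m=K_X\otimes L^{m+1}$. The $L^2$ existence theorem for $(n,1)$-forms on a complete Kähler manifold \cite[Chapter VIII, Theorems 4.5 and 6.1]{Dem} gives solutions $u_\ep$ with
\[\int|u_\ep|^2e^{-v_\ep}\le c^{-1}\int|g|^2e^{-v}.\]
The weights $e^{-v_\ep}$ increase to $e^{-v}$, so a weak limit of the $u_\ep$ in $L^2_{\rm loc}$ satisfies the same bound with the weight $e^{-v}$. It is smooth by ellipticity.
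\end{proof}

\begin{theo}[Yau \cite{Yau1,Yau2}]\label{thm:yau}
Let $Y$ be a connected complete Riemannian manifold.
\begin{enumerate}
\item[(i)] A nonnegative continuous subharmonic function in $L^p(Y)$, $1<p<\infty$, is constant.
\item[(ii)] If $\Ric\ge0$, a bounded harmonic function on $Y$ is constant.
\end{enumerate}
\end{theo}

\subsection{The Riemann surface of first integrals}

A foliation $\F$ on $X$ is given locally by a holomorphic vector field $\xi$ with isolated zeros, defined up to a unit. Let $\RR$ be the field of its first integrals, that is, of meromorphic functions $g$ on $X$ such that $\xi g=0$. The next lemma is a case of the theory of complex bases of Koch and Stein \cite{Ste}. We include a proof, because the leaves need not be compact.

\begin{lemm}\label{lem:base}
Assume that $\RR\ne\CC$. Let $X^\circ$ be the set of points at which some nonconstant element of $\RR$ is holomorphic. Then $X\setminus X^\circ$ is discrete, and there are a Riemann surface $B$ and a surjective holomorphic map $\pi:X^\circ\to B$ with the following properties.
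\begin{enumerate}
\item[(i)] On $X^\circ$, every $g\in\RR$ has the form $l_g\circ\pi$ with $l_g$ meromorphic on $B$. The functions $l_g$ separate the points of $B$.
\item[(ii)] Every automorphism of $X$ preserving $\F$ preserves $X^\circ$ and descends to an automorphism of $B$.
\end{enumerate}
\end{lemm}

\begin{proof}
The set $X\setminus X^\circ$ is contained in the indeterminacy locus of any nonconstant first integral, so it is discrete. Let $x\in X^\circ$, and let $g_0\in\RR$ be nonconstant, holomorphic at $x$ and zero there. Choose coordinates $(z_1,z_2)$ centered at $x$ such that $g_0$ does not vanish identically on $\delta=\{z_2=0\}$. Then $x$ has arbitrarily small neighborhoods $V$ on which $(g_0,z_2):V\to D_1\times D_2$ is a finite branched covering of a bidisc.

Let $g\in\RR$. It is locally constant on the general level set of $g_0$, so the coefficients of its characteristic polynomial for this covering do not depend on $z_2$. After clearing denominators we get $P(g_0,g)=0$, where $P(c,T)$ is a polynomial in $T$ whose coefficients are holomorphic functions of $c\in D_1$ without common zero. Therefore $g$ has only finitely many limit values along each level set of $g_0$. It follows that $g:V\to\PP^1$ has no point of indeterminacy, and that it is constant on each irreducible component of a level set. Every such component maps onto $D_2$, so it meets $\delta$.

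For $y,y'\in X^\circ$, write $y\sim y'$ if $g(y)=g(y')$ for all $g\in\RR$. We have shown that
\begin{equation}\label{eq:disc}
\text{every point of $V$ is equivalent to a point of $\delta\cap V$.}
\end{equation}
Hence restriction to $\delta$ is injective on $\RR$, and the orders at $x$ of the functions $g|_\delta$, $g\neq0$, form a group $e\Z$ with $e\ge1$. Take $t\in\RR$ of order $e$, and a coordinate $\tau$ on $\delta$ such that $t=\tau^e$. By subtracting from $g$ suitable multiples of successive powers of $t$, we see that the Laurent series of $g|_\delta$ involves only powers of $\tau^e$. By \eqref{eq:disc}, after shrinking $V$ independently of $g$, every $g\in\RR$ is a meromorphic function of $t$ on $V$.

Set $B=X^\circ/\!\sim$. The function $t$ identifies the image of $V$ in $B$ with the open set $t(V)\subset\CC$, and we take these identifications as charts. To check that they are compatible, let $y\in V$ and $y'\in V'$ be equivalent. The discrete valuation ring $\{g\in\RR;\ g(y)\ne\infty\}$ is the same for $y$ and $y'$, and $t-t(y)$ generates its maximal ideal. So $t$ is also a local coordinate on the chart attached to $V'$, near the class of $y'$. The Laurent coefficients of $g$ with respect to $t-t(y)$ are computed recursively as values of elements of $\RR$, so they are the same at $y$ and at $y'$. Thus the two charts overlap in an open set, with a holomorphic transition map.

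Finally $B$ is Hausdorff, because the functions $l_g$ are continuous and separate points. This proves (i). Assertion (ii) holds because the construction depends only on $\RR$.
\end{proof}

\section{Square integrable anticanonical sections}\label{sec:sections}

\subsection{The space $H$ and the action of $\Gamma$}

\begin{lemm}
For $m$ large enough, $L^m$ has a nonzero square integrable holomorphic section.
\end{lemm}

\begin{proof}
Take coordinates $z$ on a ball which is centered at a point $x$ and relatively compact in $U$. Let $\chi\ge0$ be supported in this ball and equal to $1$ near $x$, and let $e$ be a frame of $L^m$ on the ball. For $m$ large, Proposition \ref{prop:L2} applies to $g=\db(\chi e)$ and $v_\ep=2\chi\log(|z|^2+\ep)$. The solution $u$ is square integrable because $v$ is bounded above. It vanishes at $x$ because it is holomorphic near $x$ and $|z|^{-4}$ is not integrable there. The section $\chi e-u$ is the one we want.
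\end{proof}

From now on we fix such an integer $m\ge1$, and we denote by $H$ the Hilbert space of square integrable holomorphic sections of $L^m$. The group $\Gamma$ acts unitarily on $H$, on its dual $H^*$, and on the Hilbert exterior powers $\Lambda^NH^*$.

\begin{lemm}\label{lem:mixing}
The space $H$ has infinite dimension. For every $N\ge1$, the group $\Gamma$ acts properly on the projective space of lines $\PP(\Lambda^NH^*)$, endowed with the norm topology.
\end{lemm}

\begin{proof}
If $s$ and $s'$ are $L^2$ sections with compact support, then $\langle\gamma s,s'\rangle=0$ for all but finitely many $\gamma$. By density, the matrix coefficients of $H$ tend to zero as $\gamma$ leaves the finite subsets of $\Gamma$. In other words $\gamma s\to0$ weakly, although $\|\gamma s\|=\|s\|$. This is impossible in a nonzero space of finite dimension.

The matrix coefficients of $H^*$, of its tensor powers and of $\Lambda^NH^*$ tend to zero as well. If the action on $\PP(\Lambda^NH^*)$ were not proper, there would be distinct elements $\gamma_j$ and unit vectors $\eta_j\to\eta$ such that $\gamma_j\eta_j$ converges, up to phases, to a unit vector $\eta'$. Then $|\langle\gamma_j\eta,\eta'\rangle|\to1$, a contradiction.
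\end{proof}

\subsection{Base points of high order are not isolated}

For $x\in X$, let $H(x)\subset H$ be the subspace of sections vanishing at $x$ to order at least $4m$. It has finite codimension, so it is nonzero.

\begin{prop}\label{prop:curve}
If $x\in U$, then $x$ is not isolated in the common zero set of $H(x)$.
\end{prop}

\begin{proof}
Suppose that it is. As the local ring at $x$ is noetherian, there are $s_1,\dots,s_q\in H(x)$ and a ball $V\Subset U$ around $x$ in which $x$ is their only common zero. Set
\[v_\ep=\frac1{2m}\log\Big(\ep+\sum|s_j|^2\Big),\qquad v=\frac1{2m}\log\sum|s_j|^2 .\]
By \eqref{eq:psh} we have $\rho+dd^cv_\ep\ge\rho/2$. Let $\chi$ be supported in $V$ and equal to $1$ near $x$. Proposition \ref{prop:L2}, applied to the trivial bundle $L^0$, gives a function $u$ with $\db u=\db\chi$ and $\int|u|^2e^{-v}<\infty$. In coordinates centered at $x$ we have $e^{-v}\ge c|z|^{-4}$, so $u(x)=0$. Therefore $f=\chi-u$ is holomorphic on $X$, and $f(x)=1$.

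Let $p=4m/(2m+1)$, so that $1<p<2$ and $p/(2-p)=2m$. By Hölder's inequality,
\[\int_X|u|^p\le\Big(\int_X|u|^2e^{-v}\Big)^{p/2}\Big(\int_X\sum|s_j|^2\Big)^{1-p/2}<\infty .\]
So the subharmonic function $|f|$ belongs to $L^p(X)$. By Theorem \ref{thm:yau}(i) it is constant, equal to $1$. This is absurd, since $X$ has infinite volume.
\end{proof}

\section{Statement of the main result}

The following structure theorem contains Theorem A. The action is not required to be free.

\begin{theo}\label{main}
Let $X$ be a simply connected complete Kähler surface whose Ricci curvature is nonnegative, and positive definite at one point. Let $\Gamma$ be an infinite group acting properly on $X$ by holomorphic isometries. Then there are a proper action of $\Gamma$ on $\CC$ by affine maps, and a surjective $\Gamma$-equivariant holomorphic function
\[w:X\longrightarrow\CC .\]
\end{theo}

\begin{coro}\label{cor}
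Such a group $\Gamma$ has a subgroup of finite index isomorphic to $\Z$ or $\Z^2$. It contains an element which acts on $\CC$ as a nontrivial translation.
\end{coro}

\begin{proof}
The kernel of the action on $\CC$ is finite. An affine map which is not a translation has a fixed point, so if it comes from $\Gamma$ it has finite order. The image of $\Gamma$ is therefore an infinite discrete group of Euclidean motions. Its translations form a subgroup of finite index, isomorphic to $\Z^k$ with $k\in\{1,2\}$. Finally, an extension of $\Z^k$ by a finite normal subgroup contains $\Z^k$ with finite index, since suitable powers of lifts of the generators commute.
\end{proof}

Theorem A is obtained by applying the corollary to the universal cover of $M$ and to its group of deck transformations.

\section{Proof of the main result}\label{sec:proof}

Given a local frame of $L^m$, evaluation at $y$ defines a continuous linear form $\vp(y)\in H^*$. The map $\vp$ is holomorphic, and a change of frame multiplies it by a unit. Since $H$ has infinite dimension, the identity theorem shows that
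\begin{equation}\label{eq:span}
\text{the values of $\vp$ on a nonempty open set span a space of infinite dimension.}
\end{equation}

\subsection{A differential equation satisfied by all the sections}

\begin{lemm}\label{lem:chart}
There are an integer $N\ge1$ and a bidisc in $X$, with coordinates $(a,z)$, on which
\begin{equation}\label{eq:ode}
\vp\wedge\partial_z\vp\wedge\dots\wedge\partial_z^{N-1}\vp\ \text{ has no zero},\qquad
\vp\wedge\partial_z\vp\wedge\dots\wedge\partial_z^{N}\vp\equiv0 .
\end{equation}
\end{lemm}

\begin{proof}
Let $O_x\subset H^*$ be the span of the partial derivatives of $\vp$ at $x$ of order less than $4m$. It has finite dimension and its annihilator is $H(x)$. So $y$ is a common zero of $H(x)$ if and only if $\vp(y)\in O_x$. Choose a coordinate ball $V\subset U$ on which $O_x$ has constant dimension $r$ and admits a holomorphic frame $o_1(x),\dots,o_r(x)$. The set
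\[W=\{(x,y)\in V\times V;\ \vp(y)\wedge o_1(x)\wedge\dots\wedge o_r(x)=0\}\]
is analytic. The fibers of its first projection have dimension at most one, because $H(x)\ne0$. By Proposition \ref{prop:curve}, the fiber over $x$ contains an irreducible germ of curve through $(x,x)$.

Each of these germs lies in one of the countably many irreducible components of $W$. So some component $W'$ contains such a germ for a set of points $x$ which is not of measure zero. Then $W'$ contains the diagonal, and it is not equal to it. Consequently $\dim W'=3$, and both projections $W'\to V$ are surjective.

At a general point, $W'$ is smooth and both projections are submersions. Near such a point $W'$ is parametrized by $(x,z)\mapsto(x,y(x,z))$, where $\partial_zy\ne0$ and $y$ has rank two. We can therefore choose a line $a\mapsto x(a)$ such that $(a,z)\mapsto y(x(a),z)$ is a coordinate system on an open subset of $X$. In these coordinates $\vp(a,z)\in O_{x(a)}$, so that $\vp\wedge\dots\wedge\partial_z^r\vp\equiv0$. Let $N$ be the smallest integer for which $\vp\wedge\dots\wedge\partial_z^N\vp\equiv0$. Then \eqref{eq:ode} holds on a smaller bidisc.
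\end{proof}

\begin{lemm}\label{lem:div}
Let $(a,z)$ be coordinates satisfying \eqref{eq:ode}. If $s\in H$ vanishes to order at least $d\ge N$ at $(a_0,z_0)$, then $s$ is divisible by $(a-a_0)^{d-N+1}$ near this point.
\end{lemm}

\begin{proof}
By \eqref{eq:ode}, there are holomorphic functions $c_j(a,z)$ such that $\partial_z^N\vp=\sum_{j<N}c_j\,\partial_z^j\vp$. Every $s\in H$ satisfies this linear differential equation. Solving it with $a$ as a parameter, we get
\[s(a,z)=\sum_{j<N}f_j(a,z)\,\partial_z^js(a,z_0)\]
with $f_j$ holomorphic. Each function $\partial_z^js(\cdot,z_0)$, $j<N$, vanishes at $a_0$ to order at least $d-N+1$.
\end{proof}

When $d\ge2N$ we have $d-N+1>d/2$. So the Taylor form of degree $d$ of $s$, which is a binary form, has a root of multiplicity greater than $d/2$ in the direction $\partial_z$. A nonzero binary form of degree $d$ has at most one such root. This is what allows us to recover the direction $\partial_z$ intrinsically.

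\subsection{The global foliation}

\begin{prop}\label{prop:fol}
There is a $\Gamma$-invariant foliation $\F$ on $X$ such that, for every local generator $\xi$,
\begin{equation}\label{eq:glob}
\Psi:=\vp\wedge\xi\vp\wedge\dots\wedge\xi^{N-1}\vp\not\equiv0,\qquad\Psi\wedge\xi^N\vp\equiv0 .
\end{equation}
\end{prop}

\begin{proof}
Take a subspace $H_0\subset H$ of finite dimension greater than $N(2N+1)$, which is the dimension of the space of $(2N-1)$-jets at a point. Consider the jet maps
\[j^l:H_0\otimes\mathcal O_X\longrightarrow J^l(L^m).\]
Let $d$ be the smallest integer such that $j^d$ is injective as a morphism of sheaves. Then $d\ge2N$, and $j^d$ maps $\ker j^{d-1}$ isomorphically onto a nonzero coherent subsheaf $\mathscr S$ of $\mathrm{Sym}^d\Omega^1_X\otimes L^m$.

Let $Z\subset\PP(T_X)$ be the set of pairs $(x,[\zeta])$ such that the value at $x$ of every local section of $\mathscr S$ vanishes at $[\zeta]$ with multiplicity greater than $d/2$. It is a closed analytic set. It has at most one point over each $x$ outside the common zero set of $\mathscr S$. By Lemma \ref{lem:div}, it contains the graph of $[\partial_z]$ over the bidisc of Lemma \ref{lem:chart}. The irreducible component of $Z$ containing this graph is proper over $X$ and generically one-to-one onto $X$. It is therefore the graph of a meromorphic section of $\PP(T_X)$, that is, of a foliation $\F$.

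Changing $\xi$ or the frame of $L^m$ multiplies the two exterior products in \eqref{eq:glob} by units. So \eqref{eq:glob} follows from \eqref{eq:ode} by analytic continuation.

For $\gamma\in\Gamma$, the foliation $\gamma^*\F$ also satisfies \eqref{eq:glob}, because $\gamma$ acts on $H$. Near a general point $x$, each of $\F$ and $\gamma^*\F$ is generated by a field $\partial_z$ satisfying \eqref{eq:ode}. Choose a nonzero $s\in H$ whose vanishing order $d'$ at $x$ is at least $2N$. By Lemma \ref{lem:div}, the directions of both foliations at $x$ are roots of multiplicity greater than $d'/2$ of the leading form of $s$. They coincide, so $\gamma^*\F=\F$.
\end{proof}

\subsection{End of the proof}

Set $\HH=\Lambda^NH^*$. Outside the zero set of $\Psi$, we have a well-defined $\Gamma$-equivariant map $[\Psi]$ with values in $\PP(\HH)$. It is not constant, for otherwise $\vp$ would take its values in a fixed space of dimension $N$, contradicting \eqref{eq:span}. On the other hand, by \eqref{eq:glob},
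\[\xi\Psi=\vp\wedge\dots\wedge\xi^{N-2}\vp\wedge\xi^N\vp\]
is proportional to $\Psi$. Therefore, if $\lambda,\mu$ are continuous linear forms on $\HH$ and $\mu(\Psi)\not\equiv0$, then $\lambda(\Psi)/\mu(\Psi)$ is a meromorphic first integral of $\F$ on $X$. Some of these functions are nonconstant. Lemma \ref{lem:base} gives a $\Gamma$-equivariant surjective map $\pi:X^\circ\to B$ onto a Riemann surface.

\begin{lemm}\label{lem:kappa}
There is a holomorphic $\Gamma$-equivariant map $\kappa:B\to\PP(\HH)$ such that $[\Psi]=\kappa\circ\pi$ wherever both sides are defined.
\end{lemm}

\begin{proof}
Let $x\in X^\circ$. Take a small disc $\delta$ through $x$ which lies neither in the zero set of $\Psi$ nor in a fiber of $\pi$. We may choose a coordinate $\tau$ on $\delta$, and a coordinate on $B$ centered at $\pi(x)$, so that $\pi|_\delta$ is $\tau\mapsto\tau^e$. Write $\Psi|_\delta=\tau^j\Psi_1$ with $\Psi_1(0)\ne0$, and choose $\mu$ with $\mu(\Psi_1(0))\ne0$. The $\HH$-valued function $\Psi_1/\mu(\Psi_1)$ is holomorphic near $0$. Its scalar components are restrictions of first integrals, so it is a holomorphic function of $\tau^e$. This defines $\kappa$ near $\pi(x)$. The local definitions agree, since each of them satisfies $\lambda(\kappa)/\mu(\kappa)=l_{\lambda(\Psi)/\mu(\Psi)}$ for all $\lambda$ and $\mu$. Equivariance follows from that of $[\Psi]$ by continuity.
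\end{proof}

By Lemmas \ref{lem:mixing} and \ref{lem:kappa}, the group $\Gamma$ acts properly on $B$. As $\Gamma$ is infinite, $B$ is not compact, and its universal cover $\widetilde B$ is the unit disc or $\CC$.

The set $X^\circ$ is the complement of a discrete set in a simply connected four-manifold, so it is simply connected. Hence $\pi$ lifts to a map $w:X^\circ\to\widetilde B\subset\CC$. By Hartogs' theorem, $w$ extends to a nonconstant holomorphic function on $X$. Theorem \ref{thm:yau}(ii) shows that $w$ is unbounded, so $\widetilde B=\CC$.

Moreover $w$ is a first integral of $\F$, so $w=l_w\circ\pi$ by Lemma \ref{lem:base}. Since $\pi$ is surjective, $l_w$ is a section of the covering $\widetilde B\to B$. This covering is therefore trivial: $B=\CC$, $\pi=w$ and $X^\circ=X$. The automorphisms of $\CC$ are affine, and Theorem \ref{main} is proved. \qed

\subsection{Remarks}

Proposition \ref{prop:curve} holds in every dimension $n$, with $4m$ replaced by $2nm$. Dimension two is used afterwards, to ensure that the leaves and the space of leaves are both curves.

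Anderson \cite{And} showed that if the Ricci curvature of a complete $d$-manifold is positive everywhere, then the free abelian subgroups of its fundamental group have rank at most $d-3$. With Theorem A, this shows that the fundamental group of a complete Kähler surface with $\Ric>0$ is finite or virtually $\Z$.

\section{A finiteness theorem for the fundamental group}

In this section $X$ is the universal cover of $M$ and $\Gamma$ is the deck group. The positivity of the Ricci curvature at one point cannot be omitted from Theorem B, as the flat metric on $\CC^*\times\CC$ shows.

\begin{proof}[Proof of Theorem B]
Suppose that $\Gamma$ is infinite. By Corollary \ref{cor}, after rescaling $w$ there is $\gamma\in\Gamma$ with $w\circ\gamma=w+1$. We will construct anticanonical sections vanishing on periodic families of fibers of $w$. They force $w$ to grow so slowly that $|dw|$ has to be constant. The letters $c$ and $C$ denote positive constants which may change from line to line.

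\medskip
\noindent\textbf{Step 1: Periodic sections vanishing on a fiber.}
Near a general point of $X$ there are coordinates $(a,z)$ satisfying \eqref{eq:ode} with $a=w$. Choose $z_1,\dots,z_N$ such that, for $a$ in a small disc $D$, the vectors $\vp(a,z_l)$ form a basis of the space $E_a$ spanned by $\vp(a,\cdot)$. Then $\kappa(a)=[\Lambda^NE_a]$. The identity $\vp(y)\wedge\kappa(w(y))=0$ holds where $\Psi\ne0$, hence everywhere by continuity. It follows that
\begin{equation}\label{eq:fiber}
\vp(y)\in E_a\quad\text{for every }y\in w^{-1}(a),\ a\in D .
\end{equation}

Let $q=N^2+1$. Fix $s_0\in H\setminus\{0\}$ and linearly independent $s_1,\dots,s_q\in H$. For $k\ge1$, form the Poincaré series
\[\theta_i=\sum_{j\in\Z}(\gamma^{kj}s_0)\,(\gamma^{kj}s_i),\qquad1\le i\le q .\]
By properness and the mean value inequality, $\sum_j|\gamma^js|^2$ converges locally uniformly for every $s\in H$. So the $\theta_i$ are holomorphic sections of $L^{2m}$. They descend to $Y=X/\langle\gamma^k\rangle$, where they are integrable because $s_0s_i\in L^1(X)$. As $k\to\infty$, we have $\theta_i\to s_0s_i$ locally uniformly. We fix $k$ so large that the $\theta_i$ are linearly independent.

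Consider the $N^2$ linear equations in the unknowns $b_1,\dots,b_q$
\[\sum_ib_i\sum_{j\in\Z}(\gamma^{kj}s_0)(a,z_l)\,(\gamma^{kj}s_i)(a,z_{l'})=0,\qquad1\le l,l'\le N .\]
Their coefficients are holomorphic in $a$. After replacing $D$ by a smaller disc, they have a nowhere vanishing solution $b(a)$, holomorphic near $\overline D$. By \eqref{eq:fiber} and bilinearity, the nonzero section $\sigma_a=\sum b_i(a)\theta_i$ vanishes on the whole fiber $w^{-1}(a)$.

For all but countably many $a$ this fiber is reduced, and then $\sigma_a$ is divisible on $Y$ by the function $g_a=e^{2\pi iw/k}-e^{2\pi ia/k}$. Shrinking $D$ again, we may assume that there is $p\in Y$ with $\sigma_a(p)\ne0$ and $g_a(p)\neq0$ for all $a\in\overline D$. Define
\[u=\frac1{\mathrm{area}(D)}\int_D\log\frac{|\sigma_a|}{|g_a|}\,dA(a),\qquad t=-\mathrm{Im}\,w,\qquad F=\sum|\theta_i| .\]
The function $t$ is harmonic on $Y$, and $F\in L^1(Y)$. The function $u$ is locally integrable on $Y$ and continuous near $p$. The average of $\log|g_a|$ over $D$ is at least $c\,t^+-C$, where $t^+=\max(t,0)$. Thus
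\begin{equation}\label{eq:u}
\Delta u\ge-CS,\qquad u\le C+F-c\,t^+ ,
\end{equation}
the first inequality being a consequence of the Poincaré--Lelong formula.

\medskip
\noindent\textbf{Step 2: Bounding the growth of $t$.}
Let $B_r$ be the ball of radius $r$ around $p$ in $Y$, and let $V(r)$ be its volume. For $r\ge1$, each point of $B_r$ has at least $cr$ preimages in the ball of radius $2r$ around a fixed lift of $p$. So the hypothesis gives $\int_{B_r}S\le Cr$.

Let $P_s$ be the heat semigroup of $Y$. By the Li--Yau estimates \cite{LY}, its kernel at time $s$ based at $p$ is at most $CV(\sqrt s)^{-1}e^{-d(p,\cdot)^2/5s}$, and it is at least $c\,V(\sqrt s)^{-1}$ on $B_{\sqrt s}$. Hence $P_sS(p)$ is bounded for $s\le1$, and it is at most $C\sqrt s/V(\sqrt s)$ for $s\ge1$. For $r\ge1$ we get
\begin{equation}\label{eq:I}
\int_0^{r^2}P_sS(p)\,ds\le C\,I(r),\qquad\text{where }\ I(r)=1+\int_1^r\frac{\varrho^2}{V(\varrho)}\,d\varrho .
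\end{equation}

For $A>0$, the function $u_A=\max(u,-A)$ belongs to $L^\infty+L^1$ and satisfies $\Delta u_A\ge-CS$. We test this inequality against the heat kernel multiplied by a cut-off function $\chi_R$ with $R|\nabla\chi_R|+R^2|\Delta\chi_R|\le C$, as provided by \cite[Theorem 6.33]{CC}. The error terms tend to zero as $R\to\infty$, because the heat kernel and its gradient are bounded and integrable, locally uniformly in $s>0$. Integrating in time, we obtain
\[u_A(p)\le P_{r^2}u_A(p)+C\int_0^{r^2}P_sS(p)\,ds .\]
Let $A\to\infty$, and use \eqref{eq:u}, \eqref{eq:I} and the bound $P_{r^2}F(p)\le C$. This gives $P_{r^2}t^+(p)\le CI(r)$, so the mean value of $t^+$ on $B_r$ is at most $CI(r)$. By the mean value inequality for subharmonic functions \cite{LS}, we have $\sup_{B_{r/2}}t\le CI(r)$. The Cheng--Yau gradient estimate \cite{CY}, applied to $\sup_{B_{r/2}}t-t$, now yields
\begin{equation}\label{eq:grad}
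\sup_{B_{r/4}}|dw|\le C\,\frac{I(r)}r .
\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.}
Since $dw\not\equiv0$, inequality \eqref{eq:grad} shows that $I(r)\ge cr$. So there is a sequence $r_j\to\infty$ along which $I(r)\le2rI'(r)=2r^3/V(r)$, as otherwise we would have $I(r)=O(\sqrt r)$. By \eqref{eq:grad},
\begin{equation}\label{eq:karp}
\int_{B_{r_j/4}}|dw|\le Cr_j^2 .
\end{equation}

The Bochner formula for the holomorphic one-form $dw$ gives, where $dw\neq0$,
\begin{equation}\label{eq:bochner}
\Delta\log|dw|\ge\frac{\Ric(\nabla t,\nabla t)}{|\nabla t|^2}\ge0 .
\end{equation}
Hence $f=|dw|^{1/2}$ is a continuous nonnegative subharmonic function, and it belongs to $W^{1,2}_{\rm loc}$. We finish with the argument of Karp \cite{Kar}. Let $\chi_j$ be equal to $1$ on $B_{r_j/8}$ and supported in $B_{r_j/4}$, with $|\nabla\chi_j|\le C/r_j$. By subharmonicity and \eqref{eq:karp},
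\[\int_Y\chi_j^2|\nabla f|^2\le2\int_Y\chi_jf\,|\nabla\chi_j|\,|\nabla f|\le C\Big(\int_{Y\setminus B_{r_j/8}}\chi_j^2|\nabla f|^2\Big)^{1/2}.\]
This shows first that $\nabla f\in L^2(Y)$, and then, as $j\to\infty$, that $\nabla f=0$. So $|dw|$ is a nonzero constant. By \eqref{eq:bochner} we get $\Ric(\nabla t,\nabla t)\equiv0$, with $\nabla t$ nowhere zero. This contradicts the positivity of the Ricci curvature at one point.
\end{proof}

\end{document}
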